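\documentclass[a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Capacity of Full Support-Rank Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Holzbaur, Freij-Hollanti, Li, and Hollanti gives the capacity of linear, full support-rank private information retrieval from $[n,k]$ MDS-coded storage with $m$ files and $t$ colluding servers as $(1-\rho)/(1-\rho^m)$, where $\rho=(k+t-1)/n<1$. We give a short, self-contained proof of both directions. The converse compares a rank with a count of query columns. The achieving scheme is defined by one formula, and its privacy, correctness, and rank property all rest on one genericity condition.

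Full support-rank schemes exist only if $kt\le n$, so the theorem must be read with this hypothesis. Our scheme nevertheless attains the stated rate for all $n>k+t-1$, and it is optimal throughout that range in a slightly larger class of schemes.
\end{abstract}

\section{Introduction}

Private information retrieval (PIR) \cite{Chor} lets a user download one of $m$ files while hiding from the servers which file she wants. The rate of a scheme is the size of the file divided by the size of the download, and the best possible rate is the capacity. Suppose that the files are stored on $n$ servers with an $[n,k]$ maximum distance separable (MDS) code and that any $t$ servers may collude. Put
\begin{equation*}
d=k+t-1,\qquad \rho=\frac dn,\qquad C_m=\frac{1-\rho}{1-\rho^m},
\end{equation*}
and assume $d<n$. The capacity is $C_m$ when $k=t=1$ \cite{SJ}, when $k=1$ \cite{SJcol}, and when $t=1$ \cite{BU}. Freij-Hollanti \emph{et al.} \cite{FGHK} conjectured the same value in general. Sun and Jafar \cite{SJconj} refuted this, and further counterexamples appear in \cite{STXZ}. Holzbaur \emph{et al.} \cite[Thm.~1]{HFLH} recovered the conjectured value for linear schemes of \emph{full support-rank}. Their theorem is the subject of this paper.

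The converse in \cite{HFLH} works with conditional entropies of a minimal decoding set, Han's inequality, and identities for Khatri--Rao products. Achievability is taken from the refinement and lifting procedure of D'Oliveira and El~Rouayheb \cite{DE}, whose privacy is repaired in \cite[App.~B]{HFLH}. Recently, Sun and Zhang \cite{SZ} gave a construction for $kt\le n$ that also extends to Byzantine and nonresponsive servers. It arranges the queries in blocks indexed by subsets of the files, and it uses two auxiliary matrices with prescribed rank and puncturing properties, random invertible matrices, and a large field.

The proof below needs none of this machinery. The converse follows from the two relations \eqref{eq:sandwich} and \eqref{eq:step}, and entropy enters only in its last line. The scheme is formula \eqref{eq:query}. It involves no recursion on the number of files, and its interference is removed by polynomial interpolation.

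\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\Z_n$ for the integers modulo $n$, and $\ip uv=\sum_h u_hv_h$. The letter $\F$ denotes a finite field, and entropies are taken to base $|\F|$. The space of polynomials of degree less than $k$ is $\F[x]_{<k}$.

\subsection{Results and contributions}

\begin{theorem}\label{thm:main}
Let $n>k+t-1$ and $m\ge2$, and consider PIR with $t$ colluding servers.
\begin{enumerate}
\item[(a)] For every $[n,k]$ MDS storage code, every linear, full support-rank scheme has rate at most $C_m$.
\item[(b)] For every $[n,k]$ generalized Reed--Solomon (GRS) storage code there is a linear scheme of rate at least $C_m$. It is of full support-rank if $kt\le n$.
\item[(c)] If $kt>n$, no linear, full support-rank scheme exists.
\end{enumerate}
Thus the capacity of linear, full support-rank PIR is $C_m$ whenever such schemes exist.
\end{theorem}

As in \cite{HFLH,DE,SZ}, the rate is attained with GRS storage. We need no lower bound on the field size beyond the existence of the code.

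The statement in \cite{HFLH} assumes only $n>k+t-1$. By (c), it cannot hold literally when $kt>n$, for instance when $(n,k,t)=(5,2,3)$. To cover these parameters too, we relax full support-rank to the consequence of it that the converse uses, which we call \emph{full response-rank} (Definition~\ref{def:frr}).

\begin{theorem}\label{thm:all}
For all $n>k+t-1$ and $m\ge2$, the capacity of linear, full response-rank PIR from $[n,k]$ MDS-coded storage with $t$ colluding servers is $C_m$.
\end{theorem}

\begin{remark}[Earlier ideas]
Induction over the files goes back to \cite{SJ}. The independence of the responses of $d$ servers and the invariance of the expected support size are observations of \cite[App.~A]{HFLH}, and both are reproved here. Lemma~\ref{lem:indep} uses the standard argument behind the Kruskal rank bound for Khatri--Rao products \cite{SB} and the product Singleton bound \cite{Ran}. The polynomial queries are those of the star product scheme \cite{FGHK}. Indexing queries by vectors modulo $n$ and shifting the coordinate of the desired file comes from schemes without collusion \cite{TSC,ZTSL}. Our contribution is the direct rank recursion, and the combination of the last two ideas with an affinely invariant set of generic coefficients.

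The hypothesis $kt\le n$ is not new. Sun and Zhang \cite{SZ} state the theorem with it, and explain its role in their construction by the dimension count that we use for (c). They also credit a further recent work, which we have not seen. Our comparison with \cite{SZ} concerns its construction only, and we claim no priority for individual steps of the converse.
\end{remark}

\section{Problem Setup}

We use the model of \cite{HFLH}. The files $X^1,\dots,X^m$ are independent and uniform in $\F^{\alpha\times k}$. Each has $L=k\alpha$ symbols, and its $\alpha$ rows are called \emph{stripes}. The designer of the scheme chooses $\alpha$. The generator matrix of the storage code has columns $g_1,\dots,g_n\in\F^k$, any $k$ of which are linearly independent. Server $j$ stores $X^lg_j\in\F^\alpha$ for every $l\in[m]$.

\begin{definition}[Linear PIR]
To retrieve file $i$, the user draws a query $Q^i$ independently of the files. A realization $\bq$ gives each server $j$ a list of \emph{columns} $\bq_{j,s}=(\bq^1_{j,s},\dots,\bq^m_{j,s})$, made of \emph{blocks} $\bq^l_{j,s}\in\F^\alpha$. The server returns the list $A^i_j$ of \emph{responses}
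\begin{equation*}
\sum_{l=1}^m\ip{\bq^l_{j,s}}{X^lg_j},
\end{equation*}
one for each $s$. Two conditions are required.
\begin{itemize}
\item \emph{Correctness:} for every realization of $Q^i$, the responses determine $X^i$.
\item \emph{Privacy:} the joint distribution of the queries to any $t$ servers does not depend on $i$.
\end{itemize}
The \emph{rate} is $L/\sum_{j=1}^nH(A^i_j)$. The \emph{capacity} of a class of schemes is the supremum of their rates.
\end{definition}

We say that a column \emph{involves} file $l$ if its $l$th block is nonzero.

\begin{definition}[Full support-rank \cite{HFLH}]
A linear scheme is of \emph{full support-rank} if, for every query realization, every file $l$, and every set $\cT$ of at most $t$ servers, the nonzero blocks $\bq^l_{j,s}$ with $j\in\cT$ form a linearly independent family.
\end{definition}

\begin{definition}[Full response-rank]\label{def:frr}
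A linear scheme is of \emph{full response-rank} if, for every query realization, every file $l$, and every set $\cN$ of $d$ servers, the linear forms $X\mapsto\ip{\bq^l_{j,s}}{Xg_j}$ with $j\in\cN$ and $\bq^l_{j,s}\ne0$ form a linearly independent family.
\end{definition}

\section{Preliminary Lemmas}

The first lemma serves the converse, and the second serves the construction.

\begin{lemma}\label{lem:indep}
Full support-rank implies full response-rank.
\end{lemma}

\begin{proof}
Suppose that $\sum c_{j,s}\ip{\bq^l_{j,s}}{Xg_j}=0$ for all $X$, where the sum runs over the nonzero blocks with $j\in\cN$. Take any $\cT\subseteq\cN$ of size $t$, and a nonzero $v\in\F^k$ orthogonal to the $k-1$ vectors $g_j$ with $j\in\cN\setminus\cT$. By the MDS property, $\ip v{g_j}\ne0$ for $j\in\cT$. Substituting $X=uv^\top$ for all $u\in\F^\alpha$ gives
\begin{equation*}
\sum_{j\in\cT}\sum_s c_{j,s}\ip v{g_j}\,\bq^l_{j,s}=0 .
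\end{equation*}
Hence $c_{j,s}=0$ for $j\in\cT$. As $\cT$ was arbitrary, all coefficients vanish.
\end{proof}

Given positive integers $D,L$ and an extension field $\K$ of $\F$, call a point of $\K^D$ \emph{generic} if it is not a zero of any nonzero polynomial over $\F$ of total degree at most $L$. Let $\Omega$ be the set of generic points.

\begin{lemma}\label{lem:generic}
For a sufficiently large finite extension $\K$, the set $\Omega$ is nonempty. Every invertible affine map of $\K^D$ with coefficients in $\F$ permutes $\Omega$.
\end{lemma}

\begin{proof}
There are finitely many polynomials to avoid. Their product is nonzero, so it does not vanish on all of $\K^D$ once $|\K|$ exceeds its degree. An invertible affine substitution over $\F$ permutes these polynomials.
\end{proof}

\section{Proof of the Full Support-Rank Capacity}

\subsection{Converse}\label{sec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
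By Lemma~\ref{lem:indep}, it suffices to treat a scheme of full response-rank. Fix a query realization $\bq$. For $0\le h\le m$, let $N_h(\bq)$ count the columns, over all servers, that involve at least one of the files $1,\dots,h$. Let $r_h(\bq)$ be the rank of the linear map $\varphi_h$ that sends $(X^1,\dots,X^h)$ to all the responses when the other files are zero.

At any $d$ servers, the counted columns give linearly independent coordinates of $\varphi_h$. Indeed, restricting a linear relation among them to a file $l\le h$ shows that every column involving $l$ has coefficient zero. The $d$ servers with the most counted columns have at least $\rho N_h(\bq)$ of them, and uncounted columns contribute nothing to $\varphi_h$. Therefore
\begin{equation}\label{eq:sandwich}
\rho N_h(\bq)\le r_h(\bq)\le N_h(\bq).
\end{equation}

If $\bq$ is a query for file $h$, correctness forces $X^h=0$ on the kernel of $\varphi_h$. So the kernels of $\varphi_h$ and $\varphi_{h-1}$ have the same dimension, and
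\begin{equation}\label{eq:step}
r_h(\bq)=L+r_{h-1}(\bq).
\end{equation}

The count $N_h$ is a sum of $n$ terms, each depending on the query to a single server. By privacy, $w_h=\mathbb E\,N_h(Q^i)$ does not depend on $i$. Taking $i=h$, we obtain from \eqref{eq:sandwich} and \eqref{eq:step} that
\begin{equation*}
w_h\ge L+\rho\,w_{h-1},\qquad w_0=0 .
\end{equation*}
Hence $w_m\ge L(1+\rho+\dots+\rho^{m-1})=L/C_m$.

Finally, the responses of one server to its nonzero columns are linearly independent forms in the uniform files, as shown above with $h=m$. Thus
\begin{equation*}
\sum_jH(A^i_j)\ge\sum_jH(A^i_j\mid Q^i)=w_m\ge L/C_m .\qedhere
\end{equation*}
\end{proof}

\subsection{Achievability}\label{sec:scheme}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $a_1,\dots,a_n\in\F$ be the distinct evaluation points of the GRS code. The column multipliers can be absorbed by scaling the query to each server. So we regard a file as a vector $X^l(x)$ of $\alpha$ polynomials of degree less than $k$, of which server $j$ stores $X^l(a_j)$. We first take files and queries over an extension field $\K$, and return to $\F$ in the last step.

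\emph{Supports.} Fix $B\subset\Z_n$ with $|B|=n-d$. At every server, index the columns by the tuples $s=(s_0,s_1,\dots,s_m)$ in $\cS=[k]\times\Z_n^m$. File $l$ will appear only in the columns
\begin{equation*}
\cS_l=\{s\in\cS: s_l\in B\}.
\end{equation*}
Put $M=|\cS_l|=k(n-d)n^{m-1}$ and $\alpha=(n-d)n^m$, so that $L=k\alpha=nM$. Write $s+je_i$ for the tuple obtained by adding $j$ to $s_i$ modulo $n$.

\emph{Queries.} Let $i$ be the desired file. Fix unit vectors $E_{j,s}\in\F^\alpha$, for $j\in[n]$ and $s\in\cS_i$, such that each of the $\alpha$ unit vectors occurs at $k$ different servers. For instance, list every unit vector $k$ times in succession and deal the list to the servers cyclically.

Take $\K$ and $\Omega$ from Lemma~\ref{lem:generic} with $D=t\alpha M$. Independently for each file $l$, the user draws a uniform point of $\Omega$. She reads it as the coefficient list of $M$ vectors
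\begin{equation*}
V^l_s(x)\in\K[x]_{<t}^{\,\alpha},\qquad s\in\cS_l ,
\end{equation*}
and sends
\begin{equation}\label{eq:query}
\bq^l_{j,s}=
\begin{cases}
V^l_{s-je_i}(a_j), & s\in\cS_l,\ l\ne i,\\
V^i_s(a_j)+E_{j,s}, & s\in\cS_l,\ l=i,\\
0, & s\notin\cS_l .
\end{cases}
\end{equation}
This is well defined because, for $l\ne i$, the shift $s\mapsto s-je_i$ permutes $\cS_l$.

\emph{Privacy.} Fix a set $\cT$ of $t$ servers and a file $l$. Consider the $\alpha\times tM$ matrix
\begin{equation}\label{eq:view}
\big(\bq^l_{j,s}\big)_{j\in\cT,\ s\in\cS_l}.
\end{equation}
Its $D$ entries arise from the coefficients of $V^l$ by evaluation at $t$ distinct points of $\F$, followed by either a permutation or the addition of constants from $\F$. This is an invertible affine map over $\F$. By Lemma~\ref{lem:generic}, the matrix \eqref{eq:view} is uniform on $\Omega$, whatever $i$ is. These matrices are independent for different $l$, and all other blocks are zero. So the scheme is private.

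\emph{Full support-rank.} If $kt\le n$, then $tM\le\alpha$. A $tM\times tM$ minor is a nonzero polynomial over $\F$ of degree $tM\le L$ in the entries of a matrix. It does not vanish at the generic matrix \eqref{eq:view}, whose columns are therefore independent.

\emph{Correctness.} Fix $u\in\cS$ and set
\begin{equation*}
f_u(x)=\sum_{l\ne i:\ u\in\cS_l}\ip{V^l_u(x)}{X^l(x)} .
\end{equation*}
This polynomial has degree at most $k+t-2<d$. The response of server $j$ to column $u+je_i$ is
\begin{equation*}
f_u(a_j)+\ip{\bq^i_{j,u+je_i}}{X^i(a_j)} .
\end{equation*}
The second term vanishes at the $d$ servers with $u_i+j\notin B$. The user interpolates $f_u$ from these $d$ responses and subtracts it from the others. Doing so for every $u$, she obtains the $nM=L$ values
\begin{equation}\label{eq:desired}
\ip{V^i_s(a_j)+E_{j,s}}{X^i(a_j)},\qquad j\in[n],\ s\in\cS_i .
\end{equation}
They form a square linear system for the $L$ symbols of $X^i$. Its determinant is a polynomial over $\F$ of degree at most $L$ in the coefficients of $V^i$. This polynomial is nonzero, because at $V^i=0$ the system gives every stripe at $k$ distinct points. Since $V^i$ is generic, the system is always invertible.

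\emph{Rate.} The $kd^m$ columns outside $\cS_1\cup\dots\cup\cS_m$ are always zero. Each server thus returns at most $k(n^m-d^m)$ symbols, and the rate is at least
\begin{equation*}
\frac{k(n-d)n^m}{nk(n^m-d^m)}=C_m .
\end{equation*}

\emph{Return to $\F$.} Let $\nu=[\K:\F]$ and fix a basis of $\K$ over $\F$. A file with $\nu\alpha$ stripes over $\F$ is a file with $\alpha$ stripes over $\K$. This identification respects the encoding, since $a_j\in\F$. Replace each column by the $\nu$ columns over $\F$ that ask for the coordinates of its response. Privacy, correctness, and the rate bound are unchanged, and zero blocks stay zero. Independence is also preserved: linear forms are independent exactly when the map they jointly define is surjective, and surjectivity does not depend on the field of scalars.
\end{proof}

For example, let $n=4$ and $k=t=m=2$. Over $\K$, each server receives six columns for each file alone and two for both files. The user recovers $32$ symbols from $56$, which gives $C_2=4/7$.

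\section{The Case $kt>n$}

The previous section completes the proof of the capacity for $kt\le n$. We now settle the remaining parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
In a query for file $i$, at least $L=k\alpha$ columns involve that file, since the responses determine it. Some $t$ servers receive at least $tk\alpha/n$ of these columns. Under full support-rank, their $i$th blocks are independent vectors in $\F^\alpha$. Hence $tk\alpha/n\le\alpha$, that is, $kt\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Section~\ref{sec:converse} proves the upper bound for all full response-rank schemes. It remains to show that \eqref{eq:query} is such a scheme. By the last step of Section~\ref{sec:scheme}, we may work over $\K$.

For the desired file, all the forms \eqref{eq:desired} are independent. For a file $l\ne i$ and a set $\cN$ of $d$ servers, the relevant forms are, up to order,
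\begin{equation*}
X\mapsto\ip{V^l_s(a_j)}{X(a_j)},\qquad j\in\cN,\ s\in\cS_l .
\end{equation*}
There are $dM\le L$ of them, so the maximal minors of their matrix are polynomials over $\F$ of degree at most $L$ in the coefficients of $V^l$. By genericity, it suffices to exhibit one choice of $V^l$ for which the forms are independent.

Split $\cS_l$ into $M/k$ groups of size $k$, and support each group on its own $d$ stripes. This is possible because $dM/k\le\alpha$, and it reduces the task to a single group. Index its stripes $X_h$ and the servers of $\cN$ by $\Z_d$, and write $b_j$ for the evaluation point of server $j$. Put
\begin{equation*}
p_h(x)=\prod_{v=1}^{t-1}(x-b_{h+v}),\qquad h\in\Z_d ,
\end{equation*}
and take the $k$ vectors $\big(b_h^{\,c}\,p_h(x)\big)_{h\in\Z_d}$ for $0\le c<k$, with $0^0=1$. The forms at server $j$ are then
\begin{equation*}
\sum_{h\in\Z_d}b_h^{\,c}\,p_h(b_j)\,X_h(b_j),\qquad 0\le c<k .
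\end{equation*}
For each $j$, exactly $k$ indices $h$ satisfy $p_h(b_j)\ne0$, and this Vandermonde system determines $X_h(b_j)$ for those $h$. Each $h$ occurs for exactly $k$ servers $j$, so every $X_h$ is determined. Thus the $dk$ forms determine $dk$ symbols, and they are independent.
\end{proof}

\section{Conclusions and Future Work}

The capacity $C_m$ follows from a count of query columns and a single shifted family of polynomial queries. It holds for full support-rank schemes exactly when $kt\le n$, and for full response-rank schemes whenever $n>k+t-1$.

We have not tried to keep the scheme small. The extension degree in Lemma~\ref{lem:generic}, and with it the number of stripes over $\F$, is very large. It would be useful to have an explicit scheme of modest size for $kt>n$. The capacity without any rank condition remains open in general.

\end{document}
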